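\documentclass[letterpaper,10pt]{amsart}
\usepackage{amsthm,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\LG}{LG}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\inv}{inv}

\begin{document}

\title[Small resolutions of Lagrangian Schubert varieties]{Small resolutions, parity sheaves,\\ and Lagrangian Schubert varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which Schubert varieties in the Lagrangian Grassmannian admit a small resolution, and which admit a semismall one. We do the same for the covexillary Schubert varieties in symplectic flag varieties. Both classifications come from one theorem: each of these varieties has a resolution whose fibers have the least possible dimension and the least possible mod~$2$ Betti numbers, at all points at once. We also obtain a positive formula for their $2$-Kazhdan--Lusztig polynomials. For the Lagrangian Grassmannian these turn out to be the stable limits of the ordinary Kazhdan--Lusztig polynomials.
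\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We work over $\CC$. A resolution of singularities is \emph{small} if, for every $r\ge1$, the points whose fiber has dimension at least $r$ form a set of codimension greater than $2r$. The fibers of a small resolution of a Schubert variety have Kazhdan--Lusztig polynomials as their Poincar\'e polynomials. In 1983, A.~Zelevinsky \cite{Zel} showed that every Schubert variety in an ordinary Grassmannian has a small resolution. This fails in other flag varieties, and the problem is to decide which Schubert varieties have one. In this paper we solve it for the Lagrangian Grassmannian.

Let $\LG(n)$ be the variety of Lagrangian subspaces of a symplectic vector space of dimension $2n$, and fix an isotropic flag $E_1\subset\dots\subset E_n$. A strict partition $\lambda=(\lambda_1>\dots>\lambda_k>0)$ with $\lambda_1\le n$ determines the Schubert variety
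\[
X_\lambda=\{L\in\LG(n):\dim(L\cap E_{n+1-\lambda_a})\ge a\text{ for }a=1,\dots,k\},
\]
of codimension $|\lambda|$. The following classification is Corollary~\ref{cor:global}. Theorem~\ref{thm:local} extends it to all open subsets of $X_\lambda$.

\begin{thm*}
The variety $X_\lambda$ has a small resolution if and only if
\[
\lambda_a\ge 2(k+1-a)\quad\text{for every $a$ with }\lambda_a\ne n+1-a.
\]
It has a semismall resolution if and only if $\lambda_a\ge 2(k+1-a)-1$ for the same indices $a$.
\end{thm*}

P.~Sankaran and P.~Vanchinathan \cite{SV1,SV2} carried Zelevinsky's construction over to Lagrangian and orthogonal Grassmannians, gave numerical conditions under which it is small, and exhibited Schubert varieties with no small resolution. The resolutions we use are of their kind, and the existence of small resolutions in the theorem is essentially due to them. Our contribution is the converse, which has to exclude every possible resolution.

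N.~Perrin \cite{Perrin} proved such a converse for minuscule Schubert varieties. He described all their relative minimal models, and a result of B.~Totaro \cite{Totaro} places every projective small resolution among these. The Lagrangian Grassmannian is not minuscule. Apart from the elementary case of odd quadrics, it is the one family of irreducible compact Hermitian symmetric spaces that his classification does not cover. Its generic singularities were described by M.~Brion and P.~Polo \cite{BP}, but they do not suffice to decide the question (Example~\ref{ex:235}).

We exclude other resolutions by comparing their fibers with those of a fixed one. The precise form of the next statement is Theorem~\ref{thm:main}.

\begin{thm*}
Every $X_\lambda$ has a resolution $\pi$ such that, for every resolution $\rho$ of $X_\lambda$, every point $x$, and every $j$,
\[
\dim\pi^{-1}(x)\le\dim\rho^{-1}(x)\qquad\text{and}\qquad
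\dim H^j(\pi^{-1}(x);\FF_2)\le\dim H^j(\rho^{-1}(x);\FF_2).
\]
\end{thm*}

The proof uses symmetric matrices as local coordinates on $\LG(n)$. Near a point where $L\cap E_n$ is larger than usual, the resolution becomes the total space of a bundle of symmetric forms. The Euler class of such a bundle is even, because the diagonal entries of a symmetric matrix have even weights. This prevents the direct image of the constant sheaf from splitting modulo~$2$.

The direct image is therefore a parity sheaf in the sense of D.~Juteau, C.~Mautner and G.~Williamson \cite{JMW}, and we obtain a formula for all the $2$-Kazhdan--Lusztig polynomials of $\LG(n)$ (Theorem~\ref{thm:2KL}). The ordinary polynomials were found by B.~Boe \cite{Boe}. J.~Baine \cite{Baine} determined the $p$-Kazhdan--Lusztig bases of minuscule and cominuscule flag varieties in good characteristic, which for $\LG(n)$ leaves out exactly $p=2$. (The antispherical counterpart is known in all characteristics \cite{BDHN,Baine}.) He also introduced $p$-small resolutions, and proposed them as an explanation of the behavior in characteristic~$2$. In that language, we show that every Lagrangian Schubert variety has a $2$-small resolution.

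Two general ideas in the proof are borrowed. The control of summands of a direct image by local intersection forms goes back to M.~de~Cataldo and L.~Migliorini \cite{dCM}, and to \cite{JMW} for modular coefficients. That one indecomposable summand is common to all resolutions, and so constrains their fibers, is the theme of the work of C.~Hone and Williamson \cite{HW}; see also P.~McNamara \cite{McN}. We include proofs of the forms of these ideas that we need.

\subsubsection*{Outline of this paper}
Section~\ref{sec:background} collects facts about sheaves, and Section~\ref{sec:schubert} fixes notation and coordinates for Schubert varieties. In Section~\ref{sec:resolution} we construct $\pi$, compute its fibers, and deduce the classification from Theorem~\ref{thm:main}. That theorem is proved in Section~\ref{sec:proof}. Section~\ref{sec:formulas} contains the formula for $2$-Kazhdan--Lusztig polynomials, and Section~\ref{sec:covex} treats covexillary varieties. Section~\ref{sec:beyond} shows that other symplectic Schubert varieties can fail to have a small resolution for a different reason.

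\section{Background}\label{sec:background}

\subsection{Small resolutions}
A \textbf{resolution} of an irreducible variety $X$ is a proper birational morphism $\rho:Y\to X$ with $Y$ smooth. It is \textbf{semismall} if the set $\{x:\dim\rho^{-1}(x)\ge r\}$ is empty or has codimension at least $2r$ for every $r\ge1$. It is \textbf{small} if these inequalities are strict. Open subsets are always Zariski open, while sheaves and cohomology refer to the classical topology.

Let $\FF$ be a field. We write $\FF$ also for the constant sheaf, and work in the bounded derived category of constructible sheaves of $\FF$-vector spaces. Morphism spaces in this category have finite dimension, and idempotents split. All functors are derived. For a resolution $\rho$, the stalk of $\rho_*\FF$ at $x$ has cohomology $H^*(\rho^{-1}(x);\FF)$. If $\rho$ is small, then $\rho_*\FF[\dim X]$ is the intersection complex of $X$ \cite[\S6.2]{GM}. In particular it is a simple perverse sheaf, and so is indecomposable.

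\subsection{Comparing resolutions}
Call a complex on $X$ \textbf{negligible} if it vanishes on a dense open subset. Since $\rho_*\FF$ is generically a constant sheaf of rank one, it is indecomposable if and only if it has no nonzero negligible direct summand. The next lemma is a special case of the results of \cite{HW}.

\begin{lemma}\label{lem:compare}
Let $\pi:Z\to X$ and $\rho:Y\to X$ be resolutions. If $\pi_*\FF_2$ is indecomposable, then it is a direct summand of $\rho_*\FF_2$.
\end{lemma}

\begin{proof}
Choose a resolution $T\to X$ that factors through morphisms $a:T\to Z$ and $b:T\to Y$. There are adjunction maps $\FF_2\to a_*\FF_2$ on $Z$ and $\FF_2\to b_*\FF_2$ on $Y$. As $T$, $Y$ and $Z$ are smooth of the same dimension, Verdier duality gives maps in the opposite directions. Pushing all four forward to $X$ and composing, we obtain
\[
\alpha:\pi_*\FF_2\to\rho_*\FF_2,\qquad \beta:\rho_*\FF_2\to\pi_*\FF_2
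\]
such that $\theta=\beta\alpha$ is the identity on a dense open set. The endomorphism ring of $\pi_*\FF_2$ is finite, so $\theta^N$ is idempotent for some $N\ge1$. The idempotent $1-\theta^N$ defines a negligible summand, which must be zero. Thus $\theta^{N-1}\beta$ is a left inverse of $\alpha$.
\end{proof}

\subsection{Parity sheaves}\label{sec:parity}
Let $X$ be a Schubert variety in a flag variety $G/P$. By \cite[\S4.1]{JMW} there is, up to isomorphism, a unique indecomposable complex $\cE$ on $X$ such that
\begin{itemize}
\item $\cE$ is constructible along the Schubert cells and restricts to $\FF$ on the open cell, and
\item $\cE$ and its Verdier dual have no cohomology sheaves in odd degrees.
\end{itemize}
This is the \textbf{parity sheaf} of $X$; we omit the customary shift by $\dim X$. If $\FF$ has characteristic $p$, the polynomials $\sum_j\dim H^{2j}(\cE_x)\,q^j$ for $x\in X$ are the \textbf{$p$-Kazhdan--Lusztig polynomials} of $X$. In characteristic zero $\cE$ is the intersection complex up to shift, and they are the ordinary Kazhdan--Lusztig polynomials \cite{KL}.

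\section{Schubert varieties}\label{sec:schubert}

\subsection{Jump sets}
A reference for this subsection is \cite{FP}. Let $V$ be a symplectic vector space of dimension $2n$ with an isotropic flag $0=E_0\subset E_1\subset\dots\subset E_n=E$, and write $[i]=\{1,\dots,i\}$. The \textbf{jump set} of a subspace $U\subseteq V$ is
\[
\{i\in[n]:U\cap E_i\ne U\cap E_{i-1}\}.
\]
For $I,J\subseteq[n]$, write $I\le J$ if $|I\cap[i]|\ge|J\cap[i]|$ for all $i$.

The Lagrangian subspaces with jump set $J$ form a Schubert cell $X_J^\circ\subseteq\LG(n)$, whose closure is
\[
X_J=\{L:\dim(L\cap E_i)\ge|J\cap[i]|\text{ for all }i\}=\bigsqcup_{I\le J}X_I^\circ.
\]
It is enough to impose these conditions at the \textbf{corners} of $J$, which are the $i\in J$ with $i+1\notin J$. If $J=\{j_1<\dots<j_k\}$, then $X_J$ is the variety $X_\lambda$ of the introduction, with $\lambda_a=n+1-j_a$. Thus
\begin{equation}\label{eq:codim}
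\dim\LG(n)-\dim X_J=\sum_{j\in J}(n+1-j).
\end{equation}

Likewise, the subspaces of $E$ with jump set $J$ form a Schubert cell $\Omega_J^\circ$ in the ordinary Grassmannian $\Gr(k,E)$, where $k=|J|$. Its closure $\Omega_J$ is the union of the $\Omega_K^\circ$ with $K\le J$ and $|K|=k$, and has dimension $\sum_a(j_a-a)$. For such $K$ we therefore have
\begin{equation}\label{eq:samecodim}
\dim X_J-\dim X_K=\dim\Omega_J-\dim\Omega_K.
\end{equation}
We write $P^A_{K,J}$ for the Kazhdan--Lusztig polynomial of $\Omega_J$ along $\Omega_K^\circ$. A positive combinatorial rule for it was given by A.~Lascoux and M.-P.~Sch\"utzenberger \cite{LS}.

\subsection{Zelevinsky's resolutions}

\begin{thm}[Zelevinsky \cite{Zel}]\label{thm:zel}
There is a small resolution $\zeta:\widetilde\Omega_J\to\Omega_J$ of the following form. The variety $\widetilde\Omega_J$ parametrizes tuples of subspaces of $E_{\max J}$ of fixed dimensions, subject to inclusions among these subspaces and the $E_i$ with $i$ a corner of $J$. The map $\zeta$ selects one member of the tuple.
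\end{thm}

We fix one such resolution for each $J$; if $J$ is empty it is a point. Every automorphism of $E_{\max J}$ that preserves the $E_i$ at the corners acts on $\widetilde\Omega_J$, compatibly with $\zeta$.

If a complete variety is paved by affine spaces, its \textbf{Poincar\'e polynomial} is the sum of $q^{\dim C}$ over the cells $C$. Over any field such a variety has no odd cohomology, and this polynomial records its even Betti numbers. The following is well known.

\begin{lemma}\label{lem:zelfibers}
Over each cell $\Omega_K^\circ\subseteq\Omega_J$ the map $\zeta$ is a trivial fibration. Its fiber is paved by affine spaces and has Poincar\'e polynomial $P^A_{K,J}$.
\end{lemma}

\begin{proof}
A unipotent group preserving the flag acts simply transitively on $\Omega_K^\circ$, which gives the first claim. A maximal torus preserving the flag has finitely many fixed points on $\widetilde\Omega_J$. Let $U$ be its fixed point in $\Omega_K^\circ$, and choose a regular one-parameter subgroup that contracts the standard affine chart of $\Gr(k,E)$ around $U$ to $U$ as $t\to0$. A point $z$ lies in $\zeta^{-1}(U)$ if and only if $\lim_{t\to\infty}tz$ does. Hence the fiber is a union of Bia\l ynicki-Birula cells of the smooth projective variety $\widetilde\Omega_J$. Its Poincar\'e polynomial is $P^A_{K,J}$ because $\zeta$ is small.
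\end{proof}

\subsection{Symmetric matrices as local coordinates}
We write $\Sym^2M^*$ for the space of symmetric bilinear forms on a vector space $M$.

\begin{lemma}\label{lem:coords}
Let $L_0\in\LG(n)$ and $M=L_0\cap E$. There are an open neighborhood $N$ of $L_0$, an isomorphism $N\cong N_0\times\Sym^2M^*$, and an algebraic family of injective linear maps $\gamma_y:M\to E$, for $y\in N_0$, such that the point $L=(y,A)$ satisfies
\[
L\cap E=\gamma_y(\ker A).
\]
In particular $\dim(L\cap E)\le\dim M$ on $N$, with equality exactly on $N_0\times\{0\}$.
\end{lemma}

\begin{proof}
Choose a Lagrangian $E'$ complementary to both $E$ and $L_0$. The Lagrangians $L$ complementary to $E'$ are the graphs of the symmetric maps $S:E\to E'\cong E^*$, and $L\cap E=\ker S$. Choose a decomposition $E=M\oplus M'$, and let $N$ be the open set where the $M'\times M'$ block $D$ of $S$ is invertible. It contains $L_0$. On $N$ we can write uniquely
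\[
S=\begin{bmatrix}A+BD^{-1}B^{\rm t}&B\\ B^{\rm t}&D\end{bmatrix}
\]
with $A$ symmetric. Take $y=(B,D)$ and $\gamma_y(u)=(u,-D^{-1}B^{\rm t}u)$. A vector $(u,u')$ lies in $\ker S$ exactly when it equals $\gamma_y(u)$ and $Au=0$.
\end{proof}

\section{A resolution and its fibers}\label{sec:resolution}

\subsection{The construction}
Fix $J\subseteq[n]$ and let $k=|J|$. Define
\[
Z_J=\{(z,L)\in\widetilde\Omega_J\times\LG(n):\zeta(z)\subseteq L\},\qquad \pi(z,L)=L.
\]
The variety $Z_J$ is a bundle over $\widetilde\Omega_J$ whose fiber at $z$ is the Lagrangian Grassmannian of $\zeta(z)^\perp/\zeta(z)$. So it is smooth, irreducible and projective. The image of $\pi$ lies in $X_J$, and over $X_J^\circ$ the map $\pi$ has the inverse $L\mapsto(\zeta^{-1}(L\cap E),L)$. Hence $\pi:Z_J\to X_J$ is a resolution. It is equivariant for the group of symplectic automorphisms that preserve the $E_i$ at the corners of $J$.

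For $K\subseteq I\subseteq[n]$, set
\[
\inv(I,K)=|\{(i,j): i\in I\setminus K,\ j\in K,\ i<j\}|.
\]

\begin{prop}\label{prop:fibers}
For $I\le J$, the fiber of $\pi$ over a point of $X_I^\circ$ is paved by affine spaces, with Poincar\'e polynomial
\begin{equation}\label{eq:F}
F_{I,J}(q)=\sum_{\substack{K\subseteq I\\ |K|=k,\ K\le J}}q^{\inv(I,K)}P^A_{K,J}(q).
\end{equation}
\end{prop}

\begin{proof}
Let $L\in X_I^\circ$ and $M=L\cap E$. The fiber is $\zeta^{-1}(\Gr(k,M))$. The spaces $M\cap E_i$ for $i\in I$ form a complete flag in $M$. The Schubert cells of $\Gr(k,M)$ for this flag are the sets $\Gr(k,M)\cap\Omega_K^\circ$ with $K\subseteq I$ and $|K|=k$, and they have dimensions $\inv(I,K)$. Now apply Lemma~\ref{lem:zelfibers} over each cell.
\end{proof}

\subsection{Where the resolution is small}

\begin{defn}
The \textbf{excess} of $J$ at $i$ is
\[
e_J(i)=2\,|\{j\in J:j>i\}|-(n-i).
\]
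It is the number of members of $J$ in $\{i+1,\dots,n\}$ minus the number of nonmembers. For $c=1,2$, let $D_c(J)\subseteq X_J$ be the union of the varieties $X_{J\cup\{i\}}$ over all $i\in[n]\setminus J$ with $e_J(i)\ge c$.
\end{defn}

Since $J\cup\{i\}\le J\cup\{i'\}$ for $i<i'$ outside $J$, each $D_c(J)$ is either empty or a single Schubert variety.

\begin{lemma}\label{lem:move}
Suppose $K\le J$, $|K|=|J|$, and $i\in[n]\setminus K$. Then there is an $i'\in[n]\setminus J$ with $e_J(i')\ge e_K(i)$ and $K\cup\{i\}\le J\cup\{i'\}$.
\end{lemma}

\begin{proof}
If $[i]\subseteq J$ then $[i]\subseteq K$, which is false. So there is a largest $i'\in[i]\setminus J$. All of $i'+1,\dots,i$ lie in $J$, so $e_J(i')\ge e_J(i)$. Also $e_J(i)\ge e_K(i)$, because $K\le J$ and $|K|=|J|$.

Put $K'=K\cup\{i\}$ and $J'=J\cup\{i'\}$. For $x<i'$ and for $x\ge i$, the inequality $|K'\cap[x]|\ge|J'\cap[x]|$ follows from $K\le J$. For $i'\le x<i$ we have
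\[
|K'\cap[x]|\ge|K'\cap[i]|-(i-x)\ge|J'\cap[i]|-(i-x)=|J'\cap[x]|.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:small}
Let $W\subseteq X_J$ be a nonempty open set. Then $\pi$ is small over $W$ if and only if $W\cap D_1(J)=\emptyset$, and semismall over $W$ if and only if $W\cap D_2(J)=\emptyset$.
\end{prop}

\begin{proof}
For $I\le J$ and $K$ as in \eqref{eq:F}, put
\[
\delta(I,K)=\dim X_J-\dim X_I-2\inv(I,K)-2\deg P^A_{K,J}.
\]
The fibers over $X_I^\circ$ have dimension $\deg F_{I,J}$. So $\pi$ is small over $W$ exactly when $\delta(I,K)>0$ for all $K$ and all $I\ne J$ such that $X_I^\circ$ meets $W$. It is semismall over $W$ exactly when these numbers are nonnegative. By \eqref{eq:codim} and \eqref{eq:samecodim},
\begin{equation}\label{eq:delta}
\delta(I,K)=\bigl(\dim\Omega_J-\dim\Omega_K-2\deg P^A_{K,J}\bigr)+\sum_{i\in I\setminus K}\bigl(1-e_K(i)\bigr).
\end{equation}
The first term is zero if $K=J$. It is positive otherwise, since $\zeta$ is small.

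Suppose $W$ meets $D_c(J)$. Being open, it meets a cell $X^\circ_{J\cup\{i\}}$ with $i\notin J$ and $e_J(i)\ge c$. Then $\delta(J\cup\{i\},J)\le1-c$. So $\pi$ is not small over $W$, and if $c=2$ it is not semismall.

Suppose instead that $W$ misses $D_c(J)$ and meets $X_I^\circ$. Let $i\in I\setminus K$, and take $i'$ from Lemma~\ref{lem:move}. Then $X_I\subseteq X_{K\cup\{i\}}\subseteq X_{J\cup\{i'\}}$, so the last variety meets $W$. Hence $e_K(i)\le e_J(i')\le c-1$, and every term of the sum in \eqref{eq:delta} is at least $2-c$. For $c=2$ this gives $\delta(I,K)\ge0$. For $c=1$ it gives $\delta(I,K)>0$ unless $I=K=J$.
\end{proof}

\subsection{The classification}
Our main theorem says that no resolution does better than $\pi$ at any point. We prove it in Section~\ref{sec:proof}.

\begin{thm}\label{thm:main}
Let $W\subseteq X_J$ be a nonempty open set. The complex $(\pi_*\FF_2)|_W$ is indecomposable, and it is a direct summand of $\rho_*\FF_2$ for every resolution $\rho:Y\to W$. In particular, for all $x\in W$ and all $j$,
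\[
\dim H^j(\pi^{-1}(x);\FF_2)\le\dim H^j(\rho^{-1}(x);\FF_2)\qquad\text{and}\qquad\dim\pi^{-1}(x)\le\dim\rho^{-1}(x).
\]
\end{thm}

\begin{thm}\label{thm:local}
A nonempty open set $W\subseteq X_J$ has a small resolution if and only if it misses $D_1(J)$. It has a semismall resolution if and only if it misses $D_2(J)$.
\end{thm}

\begin{proof}
If some resolution of $W$ is small or semismall, then so is $\pi$ over $W$, by the last inequality of Theorem~\ref{thm:main}. Both statements now follow from Proposition~\ref{prop:small}.
\end{proof}

\begin{cor}\label{cor:global}
Let $\lambda$ be the strict partition of $J$. The following are equivalent:
\begin{enumerate}
\item $X_J$ has a small resolution;
\item $e_J(i)\le0$ for all $i\in[n]\setminus J$;
\item $2(k+1-a)-\lambda_a\le0$ for all $a$ with $\lambda_a\ne n+1-a$.
\end{enumerate}
The same holds for semismall resolutions, with the bound $0$ replaced by $1$.
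\end{cor}

\begin{proof}
The equivalence of (1) and (2) is the case $W=X_J$ of Theorem~\ref{thm:local}. Conditions (2) and (3) are vacuous if $J=[n]$. Otherwise let $i_0=\min([n]\setminus J)$. The difference $e_J(i)-e_J(i-1)$ is $-1$ for $i\in J$ and $1$ for $i\notin J$. So the maximum of $e_J$ on $\{i_0,\dots,n\}$ is attained at some $i\notin J$, and (2) is a bound on this maximum. If the maximum is positive then $i<n$, because $e_J(n)=0$, and so $i+1\in J$. It therefore suffices to test the indices $i=j_a-1\ge i_0$. Finally, $e_J(j_a-1)=2(k+1-a)-\lambda_a$, and $j_a>i_0$ holds exactly when $j_a\ne a$.
\end{proof}

\begin{cor}
Of the $2^n$ Schubert varieties in $\LG(n)$, exactly $1+\sum_{m=0}^{n-1}\binom{m}{\lfloor m/2\rfloor}$ have a small resolution. Their proportion tends to $0$ as $n\to\infty$.
\end{cor}

\begin{proof}
The first term counts $J=[n]$. For other $J$, let $i_0$ be as above and $m=n-i_0$. The condition is that the walk $e_J(n),e_J(n-1),\dots,e_J(i_0)$, which starts at $0$ and takes $m$ steps $\pm1$, is never positive. There are $\binom{m}{\lfloor m/2\rfloor}=O(2^m/\sqrt{m+1})$ such walks.
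\end{proof}

\begin{ex}
Let $J=\{n-k+1,\dots,n\}$ with $0<k<n$, so that $\widetilde\Omega_J=\Omega_J=\Gr(k,E)$. The symmetric $n\times n$ matrices of corank at least $k$ form an open subset of $X_J$. The fiber of $\pi$ over a matrix of corank $m$ is $\Gr(k,m)$. So every resolution of this determinantal variety has a fiber of dimension at least $k(m-k)$ over every such matrix. Here $e_J(n-k)=k$. There is never a small resolution, and there is a semismall one only for $k=1$.
\end{ex}

\begin{ex}\label{ex:235}
Let $n=6$ and $J=\{2,3,5\}$, so $\lambda=(5,4,2)$. We write sets as strings of digits. We have $e_J(1)=1$ and $e_J(4)=e_J(6)=0$. Thus $X_J$ has a semismall resolution but no small one, and $D_1(J)=X_{1235}$ has codimension~$6$ in $X_J$. Formula \eqref{eq:F} gives
\[
F_{123,J}=1+q,\qquad F_{1235,J}=(1+q)+q+q^2+q^3.
\]
Near $X^\circ_{123}$ the resolution is small and has fibers of positive dimension, so $X_J$ is singular along $X_{123}$. As $D_1(J)\subsetneq X_{123}$, no component of the singular locus lies in $D_1(J)$. Hence every generic singularity of $X_J$ has a small resolution, although $X_J$ does not.
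\end{ex}

\begin{rmk}
A singular Schubert variety in a smooth quadric of odd dimension is a cone over a smaller such quadric, and is a normal rational homology manifold. A small resolution of it would have fibers with the rational cohomology of a point, and so would be an isomorphism. Hence none exists. Together with \cite{Perrin} and Corollary~\ref{cor:global}, this decides the existence of projective small resolutions for the Schubert varieties in all irreducible compact Hermitian symmetric spaces.
\end{rmk}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We must rule out negligible summands of $\pi_*\FF_2$. Where $\dim(L\cap E)=k$ there are none, because $\pi$ is small. Any other negligible summand would force a certain Euler class to be nonzero. We first identify the vector bundle in question and compute its Euler class.

\subsection{The resolution is locally a bundle of symmetric forms}
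Let $L_0\in X_J$ and $M=L_0\cap E$, and put $m=\dim M$. Take $N\cong N_0\times\Sym^2M^*$ as in Lemma~\ref{lem:coords}, and identify $N_0$ with $N_0\times\{0\}$.

\begin{lemma}\label{lem:bundle}
There is a vector bundle $Q$ of rank $m-k$ on $\pi^{-1}(N_0)$ such that $\pi^{-1}(N)$ is the total space of $\Sym^2Q^*$, with $\pi^{-1}(N_0)$ as its zero section.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:coords},
\[
\pi^{-1}(N)=\{(z,y,A):\zeta(z)\subseteq\gamma_y(\ker A)\},\qquad
\pi^{-1}(N_0)=\{(z,y):\zeta(z)\subseteq\gamma_y(M)\}.
\]
Forgetting $A$ maps the first space to the second. On the second, the subspaces $\gamma_y^{-1}(\zeta(z))$ form a subbundle of rank $k$ of the trivial bundle with fiber $M$. Let $Q$ be the quotient bundle. The fiber of the forgetful map over $(z,y)$ consists of the symmetric forms on $M$ whose kernel contains $\gamma_y^{-1}(\zeta(z))$. These are the symmetric forms on the fiber of $Q$.
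\end{proof}

\begin{lemma}\label{lem:euler}
If $Q$ is a complex vector bundle of rank $r\ge1$, then the Euler class of $\Sym^2Q^*$ is zero modulo~$2$.
\end{lemma}

\begin{proof}
In terms of the Chern roots $x_1,\dots,x_r$ of $Q^*$, this class is
\[
\prod_{a\le b}(x_a+x_b)=2^r\,x_1\cdots x_r\prod_{a<b}(x_a+x_b).
\]
The factor after $2^r$ is a symmetric polynomial with integer coefficients, hence an integer polynomial in the Chern classes of $Q^*$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
Let $\cE=(\pi_*\FF_2)|_W$, and suppose that $\cC$ is a nonzero negligible summand of $\cE$. Among the points of $W$ where $\cC$ has a nonzero stalk, choose $L_0$ with $m=\dim(L_0\cap E)$ as small as possible. Since $L_0\in X_J$, we have $m\ge k$.

Let $W'\subseteq W$ be the dense open set where $\dim(L\cap E)=k$. It misses $D_1(J)$, so $\pi$ is small over $W'$ by Proposition~\ref{prop:small}. Hence $\cE|_{W'}$ is indecomposable and $\cC|_{W'}=0$. This shows that $m>k$.

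Take $N$ and $N_0$ as above for the point $L_0$. Restrict all complexes to $W\cap N$, and let $\iota:W\cap N_0\to W\cap N$ be the closed inclusion. Points of $N\setminus N_0$ have $\dim(L\cap E)<m$. By the choice of $m$, the complex $\cC$ is therefore supported on $W\cap N_0$. So the natural map $\iota^!\cC\to\iota^*\cC$ is an isomorphism between nonzero complexes. It is a direct summand of the natural map
\begin{equation}\label{eq:form}
\iota^!\cE\longrightarrow\iota^*\cE,
\end{equation}
which is thus nonzero.

Now let $s:\pi^{-1}(N_0)\to\pi^{-1}(N)$ be the inclusion. Since $\pi$ is proper, base change identifies \eqref{eq:form} with the direct image under $\pi$ of the natural map $s^!\FF_2\to s^*\FF_2$, restricted to $W\cap N_0$. By Lemma~\ref{lem:bundle}, $s$ is the zero section of $\Sym^2Q^*$, a bundle of rank $d=\binom{m-k+1}{2}$. The Thom isomorphism identifies $s^!\FF_2$ with $\FF_2[-2d]$. It identifies the natural map with the Euler class of this bundle in
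\[
\operatorname{Hom}(\FF_2[-2d],\FF_2)=H^{2d}(\pi^{-1}(N_0);\FF_2).
\]
As $m-k\ge1$, this class is zero by Lemma~\ref{lem:euler}. So \eqref{eq:form} is zero, a contradiction.

Therefore $\cE$ is indecomposable, and Lemma~\ref{lem:compare} shows that it is a summand of $\rho_*\FF_2$. Taking stalks gives the inequality of Betti numbers. The inequality of dimensions follows, because the top nonzero cohomology group of a complete variety of dimension $r$, reducible or not, is in degree $2r$.
\end{proof}

\section{Formulas for \texorpdfstring{$2$}{2}-Kazhdan--Lusztig polynomials}\label{sec:formulas}

Write $P^{(n)}_{I,J}$ and ${}^2P^{(n)}_{I,J}$ for the ordinary and the $2$-Kazhdan--Lusztig polynomial of $X_J\subseteq\LG(n)$ along $X_I^\circ$.

\begin{thm}\label{thm:2KL}
The parity sheaf of $X_J$ over $\FF_2$ is $\pi_*\FF_2$. For all $I\le J$,
\[
{}^2P^{(n)}_{I,J}(q)=\sum_{\substack{K\subseteq I\\ |K|=|J|,\ K\le J}}q^{\inv(I,K)}P^A_{K,J}(q).
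\]
\end{thm}

\begin{proof}
By equivariance, $\pi_*\FF_2$ is constructible along the Schubert cells. It has no odd cohomology sheaves by Proposition~\ref{prop:fibers}, and its Verdier dual is its shift by $2\dim X_J$. It is indecomposable by Theorem~\ref{thm:main}. So it is the parity sheaf, and the formula is \eqref{eq:F}.
\end{proof}

The right side does not depend on $n$. This leads to a second description of the same polynomials.

\begin{cor}
Let $I\le J$ be subsets of $[n]$, and regard them also as subsets of $[N]$, where $N\ge n+|J|$. Then ${}^2P^{(n)}_{I,J}=P^{(N)}_{I,J}$.
\end{cor}

\begin{proof}
For $i\le n$, at most $\min(|J|,n-i)$ elements of $J$ exceed $i$, and twice this number is at most $N-i$. So no excess of $J$ in $[N]$ is positive, and $\pi$ is a small resolution of $X_J\subseteq\LG(N)$. Hence $P^{(N)}_{I,J}=F_{I,J}$.
\end{proof}

\begin{cor}\label{cor:onlyobstruction}
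The variety $X_J$ has a small resolution if and only if ${}^2P^{(n)}_{I,J}=P^{(n)}_{I,J}$ for all $I\le J$.
\end{cor}

\begin{proof}
If $X_J$ has a small resolution then $\pi$ is small, and both polynomials equal $F_{I,J}$. Conversely, if they agree, the degree bound on Kazhdan--Lusztig polynomials gives $2\deg F_{I,J}<\dim X_J-\dim X_I$ for $I\ne J$. So $\pi$ is small.
\end{proof}

\section{Covexillary Schubert varieties}\label{sec:covex}

Let $G=Sp(V)$ and let $B\subset G$ be the stabilizer of the flag $E_\bullet$. Fix integers
\[
1\le p_1\le\dots\le p_s\le n,\qquad 1\le q_1\le\dots\le q_s\le n,\qquad 0=k_0<k_1<\dots<k_s,
\]
such that $k_t\le\min(p_t,q_t)$ for all $t$, and $p_t+q_t-k_t$ is strictly increasing in $t$. Let $P\supseteq B$ be any parabolic subgroup that preserves $E_{q_1},\dots,E_{q_s}$, and set
\[
X=\{gP\in G/P:\dim(gE_{q_t}\cap E_{p_t})\ge k_t\text{ for }t=1,\dots,s\}.
\]
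These are the \textbf{covexillary} Schubert varieties of type~C, which correspond to the vexillary signed permutations of D.~Anderson and W.~Fulton \cite{AF}. Anderson, T.~Ikeda, M.~Jeon and R.~Kawago \cite{AIJK} showed that their singularities occur in Lagrangian Grassmannians of twice the rank. We use a global form of this doubling.

Call $t$ \textbf{active} if $k_u<\min(p_u,q_u)$ for all $u\ge t$, and put
\[
\varepsilon_t=p_t+q_t-k_t-k_{t-1}-2(n-k_s).
\]

\begin{thm}\label{thm:covex}
The variety $X$ has a small resolution if and only if $\varepsilon_t\le0$ for every active $t$. It has a semismall resolution if and only if $\varepsilon_t\le1$ for every active $t$.
\end{thm}

\begin{proof}
Give $V\oplus V$ the difference of the symplectic forms on its summands. The map sending $g$ to its graph $\Gamma_g=\{(v,gv)\}$ embeds $G$ as an open subset of $\LG(2n)$, and
\[
\dim\bigl(\Gamma_g\cap(E_q\oplus E_p)\bigr)=\dim(gE_q\cap E_p).
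\]
Extend the chain of subspaces $E_{q_t}\oplus E_{p_t}$ to a maximal isotropic flag in $V\oplus V$. Put
\[
i_t=p_t+q_t-k_t+k_{t-1},\qquad J=\bigcup_{t=1}^s\{i_t+1,\dots,p_t+q_t\}\subseteq[2n].
\]
Our hypotheses give $i_1\ge1$ and $i_t>p_{t-1}+q_{t-1}$ for $t>1$. So the corners of $J$ are the numbers $p_t+q_t$, and $W=X_J\cap G$ is the preimage of $X$ in $G$.

The action of $P$ on $G$ by right multiplication comes from its action on the first summand of $V\oplus V$. This preserves each $E_{q_t}\oplus E_{p_t}$, so it lifts to $Z_J$. Since $W\to X$ is a Zariski locally trivial principal $P$-bundle, $\pi$ descends to a resolution
\[
\bar\pi:\pi^{-1}(W)/P\to X
\]
with the same fibers. Conversely, every resolution of $X$ pulls back to one of $W$. Both operations preserve smallness and semismallness. By Theorem~\ref{thm:local}, it remains to decide when $G$ meets $D_c(J)$.

Along an interval of $[2n]\setminus J$, both $e_J(i)$ and $X_{J\cup\{i\}}$ increase with $i$. Also $e_J(i)\le0$ for $i>\max J$. Hence $D_c(J)$ is the union of the $X_{J\cup\{i_t\}}$ with $e_J(i_t)\ge c$, and
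\[
e_J(i_t)=2(k_s-k_{t-1})-(2n-i_t)=\varepsilon_t.
\]
The conditions defining $X_{J\cup\{i_t\}}$ are those defining $X_J$, with $k_u$ replaced by $k_u+1$ for all $u\ge t$. Now $\dim(gE_q\cap E_p)\le\min(p,q)$, with equality for all $p$ and $q$ when $g=1$. So $X_{J\cup\{i_t\}}$ meets $G$ if and only if $t$ is active.
\end{proof}

\begin{cor}
The conclusions of Theorem~\ref{thm:main} hold for the resolution $\bar\pi$ of $X$. The $2$-Kazhdan--Lusztig polynomial of $X$ at $gP$ is $F_{I,J}$, where $I$ is the jump set of $\Gamma_g$.
\end{cor}

\begin{proof}
A nonzero negligible summand of $\bar\pi_*\FF_2$ on an open subset of $X$ would pull back to one of $\pi_*\FF_2$ on an open subset of $X_J$. So there is none, and Lemma~\ref{lem:compare} applies. The resolution $\bar\pi$ is equivariant for $B$, which acts on the second summand of $V\oplus V$. The proof of Theorem~\ref{thm:2KL} now shows that $\bar\pi_*\FF_2$ is the parity sheaf of $X$.
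\end{proof}

\begin{ex}
Take $s=1$, $p_1=q_1=2$ and $k_1=1$, with $P$ maximal. Then $X$ is the variety of isotropic planes that meet $E_2$ nontrivially, and $\varepsilon_1=5-2n$. It has a small resolution exactly when $n\ge3$. For $n=2$ it is the cone over a conic, whose minimal resolution is semismall.
\end{ex}

\section{Beyond the covexillary case}\label{sec:beyond}

By Corollary~\ref{cor:onlyobstruction}, characteristic~$2$ detects every failure of a Lagrangian Schubert variety to have a small resolution. This is no longer so when Schubert conditions involve the coisotropic spaces $E_p^\perp$ in an essential way.

\begin{ex}
Let $n\ge4$, and let $X$ be the Schubert variety of isotropic planes contained in $E_2^\perp$. Write $E_2^\perp=E_2\oplus V'$, and let $e_1,e_2$ be a basis of $E_2$. A plane in $E_2^\perp$ near $E_2$ is spanned by $e_1+v_1$ and $e_2+v_2$ with $v_1,v_2\in V'$, and is isotropic exactly when $v_1\perp v_2$. So near $E_2$ the variety $X$ is a nondegenerate quadric cone in $4n-8\ge8$ variables. This cone is factorial and singular, so every resolution of it has an exceptional divisor and none is small. However, its link has the integral cohomology of $S^{4n-10}\times S^{4n-9}$. The intersection complex of the cone therefore has the same stalk dimensions over $\FF_2$ as over $\mathbb Q$, all in one parity, and the two kinds of Kazhdan--Lusztig polynomial agree at $E_2$.
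\end{ex}

A classification for all Schubert varieties in symplectic flag varieties would thus have to combine at least two different obstructions. We leave that problem open.

\end{document}
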